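\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\bq}{\mathbf q}
\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\toba}{\mathfrak B}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\gr}{\operatorname{gr}}
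\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}_c}

\begin{document}

\title[Liftings of Cartan type as quantum subgroups]
{A short proof of the geometric realization of liftings of Cartan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bagio, Garc\'ia and M\'arquez realized the liftings of Cartan type as the
quotients of a quantized function algebra $\cO_{\bq}(B)$ attached to finite
subgroups of a Borel group $B$. We give a short proof of this theorem, in both
directions, for all lattices and for both Drinfeld--Jimbo and general Cartan
braidings. It rests on one triangularity lemma and on the fact that the
Frobenius pullback of the adjoint representation occurs in the $N$-th tensor
power of a Weyl module. The identification of $\cO_q(B)$ with the quantum Borel
algebra is proved along the way, without the Drinfeld pairing.
\end{abstract}

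\maketitle

\section{Introduction}

This note belongs to the study of complex finite-dimensional pointed Hopf
algebras with abelian group of group-like elements. Its purpose is to simplify
the proof of a theorem of Bagio, Garc\'ia and M\'arquez \cite{BGM}, which
describes a large family of these Hopf algebras by means of finite subgroups of
an algebraic group.

\subsection*{Background}
In the lifting method \cite{AS1}, one first determines a finite-dimensional
Nichols algebra $\toba(V)$ over a group $\Gamma$. One then looks for its
\emph{liftings}, the Hopf algebras $A$ with $\gr A\simeq\toba(V)\#\C\Gamma$ for
the coradical filtration. For $V$ of connected Cartan type, Andruskiewitsch and
Schneider \cite{AS2} constructed liftings $u(\cD,\mu)$ by deforming the
relations $x_\beta^N=0$ of $\toba(V)$ into $x_\beta^N=r_\beta(\mu)$. The
elements $r_\beta(\mu)\in\C\Gamma$ are given by a recursion. The discovery of
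\cite{BGM} is that they are restrictions of regular functions on a Borel group
to a finite subgroup.

\subsection*{Main results}
Let $\g$ be a simple Lie algebra of rank $\theta$ and let $M$ be a lattice
between its root and weight lattices. Let $B=B_M^+$ be the Borel subgroup of
the corresponding simple group. Let $N>1$ be odd, and prime to $3$ in type
$G_2$. Let $V$ be of the Cartan type of $\g$, with braiding matrix $\bq$,
realized over $M/NM$ as in \S\ref{ss:liftings}, and put
$\fu=\toba(V)\#\C[M/NM]$. The quantized function algebra $\cO_\bq(B)$ contains
$\cO(B)$, and we write
$\overline{\cO_\bq(B)}=\cO_\bq(B)/\cO_\bq(B)\cO(B)^+$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[\rm(a)] Let $\Lambda\subseteq M$ have finite index, let
$\Gamma=M/N\Lambda$ and $T_M=NM/N\Lambda$, and let $\mu$ be a family of root
vector parameters. There are a monomorphism $k:\widehat{T_M}\to B$ and a
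commutative diagram of Hopf algebras with central exact rows
\begin{equation}\label{eq:main}
\vcenter{\xymatrix{
\cO(B)\ar@{^{(}->}[r]\ar@{->>}[d]_{k^*} &
\cO_\bq(B)\ar@{->>}[r]\ar@{->>}[d] &
\overline{\cO_\bq(B)}\ar[d]^{\simeq}\\
\C^{\widehat{T_M}}\ar@{^{(}->}[r] & u(\cD_M,\mu)\ar@{->>}[r] & \fu .}}
\end{equation}
The middle arrow induces an isomorphism
$\cO_\bq(B)/(\Ker k^*)\simeq u(\cD_M,\mu)$.

\item[\rm(b)] Let $k:\Sigma\to B$ be a monomorphism from a finite group, and
let $\Lambda\subseteq M$ be the group of characters of $B$ that are trivial on
$k(\Sigma)$. Then $\cO_\bq(B)/(\Ker k^*)$ is a lifting of $\toba(V)\#\C\Gamma$,
where
$\Gamma=M/N\Lambda\simeq\Z/\ell_1N\Z\times\dots\times\Z/\ell_\theta N\Z$
for some $\ell_i\geq1$.
\end{enumerate}
\end{theorem}

This comprises Theorems 3.4, 3.7, 3.17, 3.18 and Corollary 3.6 of \cite{BGM}.
One side assertion there, that $\Gamma$ ``contains $M$'', needs a
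qualification, which is given in Remark~\ref{rmk:contains}.

The proof in \cite{BGM} imports an isomorphism between $\cO_q(B)$ and the
quantum Borel algebra $U$, and matches the central subalgebras through the
Drinfeld pairing. It also relies on the projectivity and rank of $\cO_q(B)$
over $\cO(B)$, the self-duality of the small quantum Borel algebra, the
pushouts of \cite{AG}, the dimension formula for $u(\cD,\mu)$, generation in
degree one \cite{An1}, and distinguished pre-Nichols algebras \cite{An2}.

We use none of these. Apart from elementary facts, we quote only the results
that enter the definitions of $u(\cD_M,\mu)$, $\toba(V)$ and
$\cO(B)\subseteq\cO_q(B)$. The argument has two ingredients.
\begin{enumerate}
\item[(1)] Let $Z\subseteq U$ be the central subalgebra of $N$-th powers. By
inspection of a leading term, a Hopf ideal of $U$ contained in $UZ^+$ is
generated by its intersection with $Z$ (Lemma~\ref{lem:ideal}).
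\item[(2)] The image of the natural map $\psi:U\to\cO_q(B)$ contains $\cO(B)$
(Lemma~\ref{lem:adjoint}). The reason is that no divided powers are needed to
generate the quantum adjoint module, while its $N$-th tensor power contains the
Frobenius pullback of $\g$ as a subquotient.
\end{enumerate}
Applied to $\Ker\psi$, (1) combines with (2) to show that $\psi$ identifies
$(U,Z)$ with $(\cO_q(B),\cO(B))$. Applied to $(\Ker k^*)$, it gives the
theorem.

\subsection*{Earlier work}
Theorem~\ref{thm:main} is due to \cite{BGM}. The identification of $(U,Z)$ with
$(\cO_q(B),\cO(B))$ goes back to \cite{DKP,DL}; see \cite{Ga,Ta,LTV} for later
treatments and \cite{AAY} for the multiparameter description of $Z$. The usual
proof uses the orthogonality of PBW bases under the Drinfeld pairing. Negron
\cite[\S4]{Ne} sketches a variant by defining $\psi$ on generators and comparing
dimensions, and we borrow this pattern. His sketch takes as known the first term
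of the coradical filtration of Lusztig's Borel algebra, which amounts to the
surjectivity of $\psi$.

That a Frobenius twist occurs in a tensor power is a familiar idea, visible in
the formula $X_{ij}\mapsto z_{ij}^N$ of \cite{PW}. What we add is its use,
through (1) and (2), to prove that $\psi$ is bijective. Lemma~\ref{lem:ideal}
is a hands-on case of the standard correspondence between normal Hopf
subalgebras and quotients \cite[\S3.4]{Mo}. The dimension count in (b) is the
usual one of the lifting method.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} defines the objects and lists what we quote.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.
Section~\ref{sec:examples} derives the formula for $r_\beta(\mu)$ and works out
type $A_\theta$. The explicit formulas of \cite{BGM} in types $B_\theta$ and
$D_\theta$ are applications of the theorem, and we do not rederive them.

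\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
The base field is $\C$. The augmentation ideal of a Hopf algebra $A$ is $A^+$.
For a Hopf subalgebra $C\subseteq A$ and a surjective Hopf algebra map
$\pi:A\to\bar A$, the sequence $C\hookrightarrow A\twoheadrightarrow\bar A$ is
\emph{exact} if $\Ker\pi=AC^+$ and $C$ is the space of \emph{coinvariants}
$\{a:(\pi\ot\id)\Delta(a)=1\ot a\}$. It is \emph{central} if $C$ is central.
We use the basic property of $\toba(V)$ that it is a quotient of every graded
connected braided Hopf algebra generated by its degree one part $V$.

Let $(a_{ij})$ be the Cartan matrix of $\g$, $\Phi$ its root system and
$\alpha_1,\dots,\alpha_\theta$ the simple roots. The root and weight lattices
are $Q$ and $P$, and $(\alpha_i,\alpha_j)=d_ia_{ij}$ with $\min d_i=1$. Write
$B=B_u\rtimes H$, where $B_u$ is unipotent and $H$ is a torus with character
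group $M$. Then
\begin{equation}\label{eq:OB}
\cO(B)=\C[y_\beta:\beta\in\Phi^+]\ot\C M,
\end{equation}
where $y_\beta(ut)$, for $u\in B_u$ and $t\in H$, is the coordinate of $u$
along the root $\beta$.

\subsection{Pointed Hopf algebras of Cartan type}\label{ss:liftings}
Fix characters $\chi_1,\dots,\chi_\theta$ of $M$ and put
$q_{ij}=\chi_j(\alpha_i)$. We assume that
\begin{equation}\label{eq:hyp}
\chi_j^N=1,\qquad q_{ii}\text{ has order }N,\qquad
q_{ij}q_{ji}=q_{ii}^{a_{ij}}\qquad\text{for all }i,j.
\end{equation}
There is then a primitive $N$-th root of unity $q$ with $q_{ii}=q^{2d_i}$
\cite[Lemma 2.3]{AS2}; put $q_i=q^{d_i}$. The \emph{Drinfeld--Jimbo case} is
$\chi_j(m)=q^{(m,\alpha_j)}$. The hypotheses of \cite[\S3.2]{BGM} for general
braidings imply \eqref{eq:hyp}.

Let $V$ have basis $x_1,\dots,x_\theta$, where $x_j$ has degree $\alpha_j$ and
$M$ acts on it by $\chi_j$. The Serre elements $(\ad x_i)^{1-a_{ij}}(x_j)$,
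$i\ne j$, are primitive in $T(V)$. Let $R=\bigoplus_\nu R_\nu$ be the
$Q$-graded quotient of $T(V)$ by these elements. The quantum Borel algebra is
$U=U_\bq^M(\fb^+)=R\#\C M$. It has group-like elements $g_m$, $m\in M$, with
\[
g_mx_jg_m^{-1}=\chi_j(m)x_j,\qquad \Delta(x_j)=x_j\ot1+g_{\alpha_j}\ot x_j .
\]
The elements of $R_\nu g_m$ have \emph{bidegree} $(\nu,m)$, and their
\emph{height} is the height of $\nu$.

Let $x_\beta\in R_\beta$, $\beta\in\Phi^+$, be the root vectors of
\cite[\S2.1]{AS2}, which are iterated braided commutators. Let $\cK$ be the
subalgebra generated by the $x_\beta^N$. The next result underlies the
definition of $u(\cD_M,\mu)$. It is \cite[Theorems 2.6 and 5.1]{AS2},
specialized to $\chi_j^N=1$.

\begin{theorem}\label{thm:PBW}
The ordered monomials $x^a=\prod_\beta x_\beta^{a_\beta}$ form a basis of $R$.
The subalgebra $\cK$ is a central braided Hopf subalgebra of $R$, and
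$R/R\cK^+=\toba(V)$.
\end{theorem}

Since $\chi_j^N=1$, it follows that
\begin{equation}\label{eq:Z}
Z=\C[x_\beta^N:\beta\in\Phi^+]\ot\C[g_{Nm}:m\in M]
\end{equation}
is a central Hopf subalgebra of $U$, and that $U/UZ^+=\fu$. In the
Drinfeld--Jimbo case $\fu$ is the small quantum group $u_q^M(\fb^+)$. Let
$\pi:U\to\fu$ be the projection. Let $\cB$ be the set of elements $x^ag_m$,
where $0\le a_\beta<N$ and $m$ runs over representatives of $M/NM$ that include
$0$. Then $\cB$ is a $Z$-basis of $U$ containing $1$, and $\pi(\cB)$ is a basis
of $\fu$.

Now let $\Gamma=M/N\Lambda$ and $T_M=NM/N\Lambda$, with $\Lambda\subseteq M$ of
finite index. By the elementary divisor theorem, these are exactly the groups
$\prod_i\Z/\ell_iN\Z$ whose standard generators are the images of a basis of
$M$, as in \cite{BGM}. The $g_{\alpha_i}$ and $\chi_i$ give a Cartan datum
$\cD_M$ for $\Gamma$. A family of \emph{root vector parameters} is a family of
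scalars $(\mu_\beta)_{\beta\in\Phi^+}$ with $\mu_\beta=0$ whenever
$g_\beta^N=1$ in $\Gamma$. The recursion of Andruskiewitsch and Schneider
attaches to $\mu$ a Hopf algebra map
\[
\varphi_\mu:\cK\#\C\Gamma\to\C\Gamma,\qquad \varphi_\mu|_\Gamma=\id,\qquad
\varphi_\mu(\cK)\subseteq\C T_M;
\]
see \cite[Theorem 2.13, Definition 2.14]{AS2}. By definition,
\[
r_\beta(\mu)=\varphi_\mu(x_\beta^N),\qquad
u(\cD_M,\mu)=(R\#\C\Gamma)\big/\big(x_\beta^N-r_\beta(\mu):\beta\in\Phi^+\big).
\]

\subsection{Quantized function algebras at roots of unity}\label{ss:Oq}
We follow \cite{L1,L2}. Let $\cU=\cU^-\ot\cU^0\ot\cU^+$ be the specialization
at $v=q$ of Lusztig's integral form of $U_v(\g)$. The algebras $\cU^+$ and
$\cU^-$ are generated by the divided powers $E_i^{(n)}$ and $F_i^{(n)}$, and
$\Delta(E_i)=E_i\ot1+K_i\ot E_i$. Put $\cU^{\geq}=\cU^+\cU^0$. Each $m\in M$
defines a character $e^m$ of $\cU^{\geq}$ that vanishes in positive degrees.
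These characters are distinct, and they satisfy $e^me^{m'}=e^{m+m'}$ and
$e^m(K_i)=q^{(m,\alpha_i)}$.

The Weyl module of dominant highest weight $\lambda$ is generated over $\cU^-$
by a highest weight vector. It has the same weights as the simple $\g$-module
of highest weight $\lambda$. Any module generated by a highest weight vector
has a unique simple quotient, which depends only on the weight.

Consider the modules over the integral form that are free of finite rank and
are sums of weight spaces with weights in $M$, and specialize them at $q$.
Their matrix coefficients, restricted to $\cU^{\geq}$, span the Hopf algebra
$\cO_q(B)\subseteq(\cU^{\geq})^\circ$. The proof below shows that coefficients
of Weyl modules already generate it, so the exact class of modules is
immaterial.

A functional $c$ on $\cU^{\geq}$ has \emph{bidegree} $(\nu,m)$ if
$c(xh)=c(x)e^m(h)$ for $x\in\cU^+$ and $h\in\cU^0$, and $c|_{\cU^+}$ is
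supported on $\cU^+_\nu$. For example, $x\mapsto f(xw)$ has this bidegree if
$w$ has weight $m$ and $f$ is supported on the weight $m+\nu$. Hence $\cO_q(B)$
is a bigraded algebra, and
\begin{equation}\label{eq:dim}
\dim\cO_q(B)_{\nu,m}\le\dim\cU^+_\nu .
\end{equation}

For $x\in\cU^+_\nu$, define $\partial_i(x)$ and $\partial_i'(x)$ by requiring
that $\partial_i(x)K_i\ot E_i$ and $E_iK_{\nu-\alpha_i}\ot\partial'_i(x)$ be
the components of $\Delta(x)$ of degrees $(\nu-\alpha_i,\alpha_i)$ and
$(\alpha_i,\nu-\alpha_i)$. The Leibniz rule extends the relation between $E_j$
and $F_i$ to
\begin{equation}\label{eq:comm}
xF_i-F_ix=\frac{\partial_i(x)K_i-K_i^{-1}\partial'_i(x)}{q_i-q_i^{-1}} .
\end{equation}
This holds for generic $v$ \cite[6.14, 6.17]{Ja}, and hence at $v=q$.

The quantum Frobenius map \cite[Theorem 8.10]{L2} is a surjective Hopf algebra
map $\Fr:\cU\to U(\g)$. It sends $E_i^{(n)}$ and $F_i^{(n)}$ to the
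$(n/N)$-th divided powers of the Chevalley generators if $N\mid n$, and to $0$
otherwise. Pulling back a module along $\Fr$ multiplies its weights by $N$. The
embedding of $\cO(B)$ in $\cO_q(B)$ is the transpose $\iota$ of
$\Fr:\cU^{\geq}\twoheadrightarrow U(\fb^+)$. Thus
\begin{equation}\label{eq:iota}
\iota(m)=e^{Nm}\quad(m\in M),\qquad
\iota(y_\beta)\text{ has bidegree }(N\beta,0).
\end{equation}

In the Drinfeld--Jimbo case, $\cO_\bq(B)$ means $\cO_q(B)$. The general
definition is recalled in \S\ref{ss:general}.

\section{Pointed Hopf algebras as quantum subgroups}\label{sec:proof}

\subsection{Quotients of the quantum Borel algebra}

\begin{lemma}\label{lem:ideal}
Let $J\subseteq\Ker\pi$ be a Hopf ideal of $U$, and let $p:U\to A=U/J$ and
$\bar\pi:A\to\fu$ be the projections.
\begin{enumerate}
\item[\rm(a)] $p(\cB)$ is a basis of $A$ over $p(Z)$. In particular,
$J=U(J\cap Z)$.
\item[\rm(b)] The sequence $p(Z)\hookrightarrow A\twoheadrightarrow\fu$ is
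central and exact.
\item[\rm(c)] If $J=UI$ for a Hopf ideal $I$ of $Z$, then $p(Z)=Z/I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra map $\rho=(\bar\pi\ot\id)\Delta:A\to\fu\ot A$ satisfies
$\rho(z)=1\ot z$ for $z\in p(Z)$. For $b=x^ag_m\in\cB$ we have
\[
\Delta(b)=b\ot g_m+(\text{terms whose left factor has smaller height}).
\]
Let $y=\sum_{b\in\cB}z_b\,p(b)$, with $z_b\in p(Z)$ not all zero. Let
$b=x^ag_m$ be any element of maximal height among those with $z_b\neq0$. Expand
$\rho(y)$ in the basis $\pi(\cB)$ of $\fu$. The coefficient of $\pi(b)$ is
$z_b\,p(g_m)\neq0$. Hence $y\ne0$, which proves (a).

If $y$ is coinvariant, then every such $b$ equals $1$, so $y\in p(Z)$. As
$\Ker\bar\pi=Ap(Z)^+$, this proves (b). Finally, $UI=\bigoplus_{b\in\cB}Ib$
meets $Z$ in $I$, which gives (c).
\end{proof}

\subsection{Braidings of Drinfeld--Jimbo type}
In this subsection $\chi_j(m)=q^{(m,\alpha_j)}$. Let $L$ be the Weyl module
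whose highest weight is the highest root $\tilde\alpha$, and let $w_+$ be its
highest weight vector. The set of weights of $L$ is $\Phi\cup\{0\}$.

\begin{lemma}\label{lem:psi}
There is a Hopf algebra map $\psi:U\to\cO_q(B)$ that preserves bidegrees, such
that $\psi(g_m)=e^m$ and $\xi_i:=\psi(x_i)$ satisfies $\xi_i(E_i)=1$.
\end{lemma}

\begin{proof}
Each $m\in M$ is a weight of a Weyl module with weights in $M$, and the
corresponding diagonal coefficient is $e^m$. So $e^m\in\cO_q(B)$.

On the weight space $L_{\alpha_i}$, the commutator $[E_i,F_i]$ acts by
$q_i+q_i^{-1}\ne0$. So $E_i$ is nonzero on $L$, and $L$ has a coefficient $c$
of some bidegree $(\alpha_i,m)$ with $c(E_i)=1$. No weight lies strictly
between $m$ and $m+\alpha_i$, so $\Delta(c)=c\ot e^m+e^{m+\alpha_i}\ot c$. Then
$\xi_i=c\,e^{-m}$ has bidegree $(\alpha_i,0)$, and for all $n\in M$,
\[
\xi_i(E_i)=1,\qquad \Delta(\xi_i)=\xi_i\ot1+e^{\alpha_i}\ot\xi_i,\qquad
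e^n\xi_i=q^{(n,\alpha_i)}\xi_ie^n .
\]
The last identity follows by evaluating at $E_i$, since both sides have
bidegree $(\alpha_i,n)$. We obtain a Hopf algebra map
$T(V)\#\C M\to\cO_q(B)$.

The image $s$ of a Serre element has bidegree $(\nu,0)$, where
$\nu=(1-a_{ij})\alpha_i+\alpha_j$, and $\Delta(s)=s\ot1+e^\nu\ot s$. Hence $s$
kills every product of two elements of $\cU^+$ of positive degree. These
products span $\cU^+_\nu$, because $\nu$ is not a multiple of a simple root. So
$s=0$, and the map factors through $U$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:adjoint}
$\iota(\cO(B))\subseteq\psi(U)$.
\end{lemma}

\begin{proof}
We first show that all coefficients of $L$ lie in $\psi(U)$. An
$\alpha_i$-string in $\Phi\cup\{0\}$ has at most three elements, or four in
type $G_2$. Since $N\geq3$, and $N\geq5$ in type $G_2$, the $F_i^{(n)}$ with
$n\geq N$ act on $L$ by zero. For $n<N$, $F_i^{(n)}$ is a scalar multiple of
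$F_i^n$. Thus $L$ is spanned by the vectors $F_{i_1}\cdots F_{i_r}w_+$.

For $f\in L^*$ and $w\in L$ of weight $m$, define
$c_{f,w}(xh)=f(xw)\eps(h)$, where $x\in\cU^+$ and $h\in\cU^0$. The matrix
coefficient attached to $f$ and $w$ is $c_{f,w}\,e^m$. By the definition of the
convolution product, for $c=c_{f,w}$ and $x\in\cU^+$,
\[
(c\,\xi_i)(x)=c(\partial_i(x)),\qquad (\xi_i\,c)(x)=c(\partial_i'(x)).
\]
Apply \eqref{eq:comm} to $w$ and evaluate $f$ on the result. This gives
\begin{equation}\label{eq:rec}
c_{f,F_iw}=c_{fF_i,w}
+\frac{c_{f,K_iw}\,\xi_i-\xi_i\,c_{fK_i^{-1},w}}{q_i-q_i^{-1}},
\end{equation}
where $fX$ denotes $f\circ X$. Here $K_iw$ is a multiple of $w$, and
$c_{f,w_+}$ is a scalar for every $f$. By induction on $r$, we get
$c_{f,w}\in\psi(U)$ for all $w=F_{i_1}\cdots F_{i_r}w_+$ and all $f$. This
proves the first claim.

Since $\psi(U)$ is an algebra, it contains the coefficients of $L^{\ot N}$, and
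therefore those of every subquotient of $L^{\ot N}$. Now $w_+^{\ot N}$ is a
highest weight vector of weight $N\tilde\alpha$. The pullback of the adjoint
module $\g$ along $\Fr$ is simple and has the same highest weight. It is
therefore a quotient of $\cU\,w_+^{\ot N}$. So $\iota$ maps the coefficients of
the adjoint representation of $B$ into $\psi(U)$.

Also $\iota(m)=\psi(g_{Nm})$ for $m\in M$. The adjoint coefficients and the
characters generate $\cO(B)$, because $B\to\operatorname{SL}(\g)\times H$ is a
closed embedding.
\end{proof}

\begin{proposition}\label{prop:iso}
The map $\psi$ is an isomorphism, and $\psi(Z)=\iota(\cO(B))$.
\end{proposition}

\begin{proof}
The Hopf ideal $J=\Ker\psi$ is bigraded and vanishes in heights $0$ and $1$.
Hence $J=(J\cap R)\,\C M$, and $R/(J\cap R)$ is a graded braided Hopf algebra
generated by $V$. The latter projects onto $\toba(V)$, so $J\subseteq\Ker\pi$.
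Thus Lemma~\ref{lem:ideal} applies to $A=\psi(U)$.

By Lemma~\ref{lem:adjoint}, $\iota(\cO(B))$ is a Hopf subalgebra of $A$. Its
image in $\fu$ is a commutative Hopf algebra, hence reduced by Cartier's
theorem. Elements of $\fu$ of positive height are nilpotent, so
$\bar\pi\iota(y_\beta)=0$. Moreover $\bar\pi\iota(m)=\pi(g_{Nm})=1$. Thus
$\bar\pi\iota=\eps$, and $\iota(\cO(B))$ consists of coinvariants. By
Lemma~\ref{lem:ideal}(b),
\[
\iota(\cO(B))\subseteq\psi(Z).
\]
By \eqref{eq:OB}, \eqref{eq:Z} and \eqref{eq:iota}, the algebras
$\iota(\cO(B))$ and $Z$ have the same finite dimension in each bidegree. So the
inclusion is an equality and $J\cap Z=0$. Lemma~\ref{lem:ideal}(a) now gives
$J=0$.

It remains to prove surjectivity. The dimension of $\cU^+_\nu$ is that of the
degree $\nu$ part of the algebra defined over $\Q(v)$ by the quantum Serre
relations. Setting $v=q$ cannot raise the rank of these relations, so
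$\dim\cU^+_\nu\le\dim R_\nu$. By \eqref{eq:dim}, the injective map
$\psi:R_\nu g_m\to\cO_q(B)_{\nu,m}$ is onto.
\end{proof}

\subsection{Braidings of general Cartan type}\label{ss:general}
Let the $\chi_j$ be arbitrary, subject to \eqref{eq:hyp}. We mark with a check
the objects of the Drinfeld--Jimbo case for the same $M$ and $q$.

In \cite[Remark 3.16]{BGM}, $\cO_\bq(B)$ is defined by transporting to
$\cO_q(B)\simeq\check U$ the cocycle that twists $\check U$ into $U$. So
$\cO_\bq(B)$ is $U$ by definition, and $\cO(B)$ is embedded in it as $Z$. What
has to be proved is the following.

\begin{proposition}\label{prop:twist}
There is a Hopf algebra isomorphism $Z\simeq\cO(B)$ that sends $g_{Nm}$ to $m$.
\end{proposition}

\begin{proof}
Let $\sigma$ be the bicharacter of $Q$ with
$\sigma(\alpha_i,\alpha_j)=q_{ij}\,q^{-d_ia_{ij}}$ for $i\le j$, and
$\sigma(\alpha_i,\alpha_j)=1$ for $i>j$. The elementary twisting lemma
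\cite[Lemma 1.2]{AS2} gives a graded linear bijection
$\tau:T(V)\to T(\check V)$ with $\tau(x_i)=\check x_i$. It preserves products,
braided commutators and the homogeneous terms of coproducts, up to the factor
$\sigma(\nu,\nu')$, where $\nu$ and $\nu'$ are the two degrees involved.

So $\tau$ rescales the Serre elements and the root vectors, and induces a
bijection $\cK\to\check\cK$. All degrees in $\cK$ lie in $NQ$, and
$\sigma^N=1$, so this bijection preserves products and coproducts. Hence
$zg_{Nm}\mapsto\tau(z)g_{Nm}$ is a Hopf algebra isomorphism $Z\to\check Z$. Now
apply Proposition~\ref{prop:iso}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Propositions \ref{prop:iso} and \ref{prop:twist}, we may identify
$\cO(B)\subseteq\cO_\bq(B)$ with $Z\subseteq U$, so that the character $m$
becomes $g_{Nm}$. Then $\overline{\cO_\bq(B)}=\fu$.

\begin{proof}[Proof of {\rm(a)}]
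Composing $Z\to\cK\#\C\Gamma$ with $\varphi_\mu$ gives a surjective Hopf
algebra map
\[
\cO(B)=Z\longrightarrow\C T_M=\C^{\widehat{T_M}} .
\]
It is therefore $k^*$ for a monomorphism $k:\widehat{T_M}\to B$. Choose lifts
$\tilde r_\beta\in\C[NM]$ of the $r_\beta(\mu)$. By \eqref{eq:Z}, the ideal
$\Ker k^*$ is generated by the elements
\[
g_{N\lambda}-1\quad(\lambda\in\Lambda),\qquad
x_\beta^N-\tilde r_\beta\quad(\beta\in\Phi^+).
\]
These are the relations that define $u(\cD_M,\mu)$ as a quotient of $U$. Hence
$u(\cD_M,\mu)=U/U\Ker k^*$. Lemma~\ref{lem:ideal}, applied to $J=0$ and to
$J=U\Ker k^*$, gives the two exact rows of \eqref{eq:main}. The squares commute
by construction.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
As $B_u$ is torsion-free, $\Sigma$ embeds in $B/B_u=H$. So $\Sigma$ is abelian,
restriction $M\to\widehat\Sigma$ is onto, and $[M:\Lambda]=|\Sigma|$. Let
$A=U/U\Ker k^*$. By Lemma~\ref{lem:ideal}, $A$ is free over $\C^\Sigma$ with
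basis $\cB$. Therefore
\[
\dim A=|\Sigma|\,N^{\theta+|\Phi^+|}=|M/N\Lambda|\cdot\dim\toba(V).
\]

If $g_m=1$ in $A$, then projecting to $\fu$ shows that $m=Nm'$ with $m'\in M$.
The image of $g_{Nm'}$ in $\C^\Sigma$ is $m'\circ k$, which equals $1$ exactly
when $m'\in\Lambda$. So the image of $M$ in $A$ is $\Gamma=M/N\Lambda$, which
has the stated form by the elementary divisor theorem.

The filtration of $A$ by height is a coalgebra filtration that starts with
$\C\Gamma$. Hence $A$ is pointed with group $\Gamma$, and
$\gr A=R'\#\C\Gamma$ for a graded connected braided Hopf algebra $R'$ with
$\dim R'=\dim\toba(V)$. The $x_i$ are linearly independent modulo $\C\Gamma$,
as one sees in $\fu$. Their classes therefore span a copy of $V$ in the degree
one part of $R'$. The subalgebra that they generate projects onto $\toba(V)$,
and comparing dimensions gives $R'=\toba(V)$.
\end{proof}

\begin{remark}\label{rmk:contains}
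In \cite[Definition 2.7]{BGM}, $\Gamma$ \emph{contains} $M$ if
$\alpha_i\mapsto g_{\alpha_i}$ extends to a homomorphism $M\to\Gamma$ and
$\alpha_i\mapsto\chi_i$ extends to a homomorphism $M\to\widehat\Gamma$. For the
groups in Theorem~\ref{thm:main}, the first extension is the quotient map. The
second exists whenever $\alpha_i\mapsto\chi_i$ extends to
$M\to\widehat{M/NM}$. This is assumed in \cite[\S3.2]{BGM}, and it is automatic
if $N$ is prime to $[M:Q]$.

In the Drinfeld--Jimbo case the second extension can fail to exist. Take
$\g=\mathfrak{sl}_N$, $M=P$ and $\Sigma=1$, so that $\Gamma=P/NP$. An extension
would send $N\omega_1\in Q$ to the trivial character. But the character
attached to $N\omega_1$ takes the value $q^{N-1}\ne1$ at the fundamental weight
$\omega_1$. So this clause of \cite[Theorem 3.7]{BGM} must in general be read
as referring to the first extension. Our proof does not use the second.
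\end{remark}

\section{Computing the liftings}\label{sec:examples}

Let $z_\beta\in\cO(B)$ correspond to $x_\beta^N\in Z$. Identify $\widehat{T_M}$
with
\[
\Lambda^\perp=\{t\in H:\lambda(t)=1\text{ for all }\lambda\in\Lambda\},
\]
so that $g_{Nm}\in T_M$ becomes the function $t\mapsto m(t)$. Conjugation by a
unipotent matrix is the device of \cite[\S4]{BGM}. Its Hopf-algebraic
counterpart, conjugation by characters of $\cK$, appears in \cite{Ma,GM}. It
accounts for every $\mu$, in every type.

\begin{corollary}\label{cor:formula}
For each $\mu$ there is $u\in B_u$ such that
\[
r_\beta(\mu)(t)=z_\beta(u^{-1}tu)\qquad
\text{for all }t\in\Lambda^\perp,\ \beta\in\Phi^+.
\]
Conversely, for every $u\in B_u$, imposing the relations
$x_\beta^N=\big(t\mapsto z_\beta(u^{-1}tu)\big)$ on $R\#\C\Gamma$ gives a
lifting of $\toba(V)\#\C\Gamma$.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:main}(a) gives $r_\beta(\mu)=z_\beta\circ k$ and
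$m(k(t))=m(t)$ for $m\in M$. A finite subgroup of $B$ is conjugate into $H$ by
an element of $B_u$ \cite[Theorem 10.6]{Bo}. Hence $k(t)=u^{-1}tu$ for some
$u\in B_u$. The converse is Theorem~\ref{thm:main}(b) applied to this $k$.
\end{proof}

\begin{example}[Type $A_\theta$]
Take the Drinfeld--Jimbo braiding and $M=P$. The root vectors are
$x_{i,i+1}=x_i$ and $x_{i,j+1}=x_{ij}x_j-q^{-1}x_jx_{ij}$ for $i<j$. Let
$w_1,\dots,w_{\theta+1}$ be the standard basis of the vector representation,
and put $c_{ij}=c_{w_i^*,w_j}$. Then $c_{i,i+1}=\xi_i$. Formula
\eqref{eq:rec} holds in any module, and here it reads
\[
(1-q^{-2})\,c_{i,j+1}=c_{ij}\xi_j-q^{-1}\xi_jc_{ij}\qquad(i<j).
\]
So $\psi(x_{ij})=(1-q^{-2})^{j-i-1}c_{ij}$. The map $\iota$ sends the matrix
entry $X_{ij}$ to the $N$-th power of the corresponding quantum matrix entry
\cite{PW}. With $\kappa=(1-q^{-2})^N$, the function attached to $x_{ij}^N$ is
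therefore $\kappa^{j-i-1}X_{ij}X_{jj}^{-1}$.

Now let $k(t)=u^{-1}tu$ and put $\mu_{ij}=-\kappa^{j-i-1}u_{ij}$. Compare the
$(i,j)$ entries in $u\,k(t)=tu$ and multiply by $\kappa^{j-i-1}t_j^{-1}$. We
find that the relations of the lifting are
\[
x_{ij}^N=\mu_{ij}\big(1-g_{\alpha_i+\dots+\alpha_{j-1}}^N\big)
+\kappa\sum_{i<l<j}\mu_{il}\,x_{lj}^N ,
\]
which is the recursion of \cite[\S6]{AS1} and \cite[Theorem 4.2]{BGM}.
\end{example}

\begin{thebibliography}{BGM}

\bibitem[AAY]{AAY} N. Andruskiewitsch, I. Angiono and M. Yakimov,
\emph{Poisson orders on large quantum groups}, arXiv:2008.11025.

\bibitem[AG]{AG} N. Andruskiewitsch and G. A. Garc\'ia,
\emph{Quantum subgroups of a simple quantum group at roots of one},
Compos. Math. 145 (2009), 476--500.

\bibitem[AS1]{AS1} N. Andruskiewitsch and H.-J. Schneider,
\emph{Pointed Hopf algebras}, in: New directions in Hopf algebras,
MSRI Publ. 43, Cambridge Univ. Press, 2002, 1--68.

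\bibitem[AS2]{AS2} N. Andruskiewitsch and H.-J. Schneider,
\emph{On the classification of finite-dimensional pointed Hopf algebras},
Ann. of Math. 171 (2010), 375--417.

\bibitem[An1]{An1} I. Angiono, \emph{On Nichols algebras of diagonal type},
J. Reine Angew. Math. 683 (2013), 189--251.

\bibitem[An2]{An2} I. Angiono, \emph{Distinguished pre-Nichols algebras},
Transform. Groups 21 (2016), 1--33.

\bibitem[BGM]{BGM} D. Bagio, G. A. Garc\'ia and O. M\'arquez,
\emph{A geometric realization of liftings of Cartan type}, arXiv:2512.17000.

\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed.,
Springer, 1991.

\bibitem[DKP]{DKP} C. De Concini, V. G. Kac and C. Procesi,
\emph{Quantum coadjoint action}, J. Amer. Math. Soc. 5 (1992), 151--189.

\bibitem[DL]{DL} C. De Concini and V. Lyubashenko,
\emph{Quantum function algebra at roots of $1$},
Adv. Math. 108 (1994), 205--262.

\bibitem[Ga]{Ga} F. Gavarini, \emph{Presentation by Borel subalgebras and
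Chevalley generators for quantum enveloping algebras}, arXiv:math/0403346.

\bibitem[GM]{GM} L. Grunenfelder and M. Mastnak,
\emph{Pointed Hopf algebras as cocycle deformations}, arXiv:1010.4976.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Lectures on quantum groups},
Amer. Math. Soc., 1996.

\bibitem[LTV]{LTV} I. Losev, A. Tsymbaliuk and T. Vu,
\emph{On De Concini--Kac forms of quantum groups}, arXiv:2601.06696.

\bibitem[L1]{L1} G. Lusztig, \emph{Modular representations and quantum groups},
Contemp. Math. 82 (1989), 59--77.

\bibitem[L2]{L2} G. Lusztig, \emph{Quantum groups at roots of $1$},
Geom. Dedicata 35 (1990), 89--113.

\bibitem[Ma]{Ma} A. Masuoka, \emph{Abelian and non-abelian second cohomologies
of quantized enveloping algebras}, J. Algebra 320 (2008), 1--47.

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf algebras and their actions on
rings}, CBMS 82, Amer. Math. Soc., 1993.

\bibitem[Ne]{Ne} C. Negron, \emph{Twists of quantum Borel algebras},
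arXiv:1707.07802.

\bibitem[PW]{PW} B. Parshall and J.-P. Wang, \emph{Quantum linear groups},
Mem. Amer. Math. Soc. 89 (1991), no. 439.

\bibitem[Ta]{Ta} T. Tanisaki, \emph{Poisson Hopf algebras associated to
quantized enveloping algebras}, arXiv:0802.1590.

\end{thebibliography}

\end{document}
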